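# Small ball estimates as convolution estimates: short proofs of the Romito–Tolomeo theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Romito and Tolomeo introduced a small ball estimate (SBE) for measures. They proved that it implies Besov regularity, and that it holds for the occupation measure of a process whose increments have regular densities. We give short, self-contained proofs of these results by writing the SBE norm in terms of one convolution kernel. The probabilistic estimates obtained are stronger than the original ones.

## 1. Statements and background

For a finite, possibly signed, measure $\mu$ on $\mathbb R^d$, let $F_\mu(r,y)=\mu\{x:|x-y|\le r\}$. Define operators acting in $r$ by
$$\Delta_0F(r)=F(r)-F(r/2),\qquad \Delta_{j+1}F(r)=\Delta_jF(r)-2^{j+1}\Delta_jF(r/2).$$
For $\alpha>0$, $1\le p,q\le\infty$ and $k=\lceil\alpha+d-1\rceil$, the norm of [RT] is
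$$\|\mu\|_{\mathrm{SBE}^{\alpha,p}_q}=\big\|r^{-\alpha-d}\Delta_kF_\mu(r,y)\big\|_{L^q_y(\mathbb R^d;\,L^p_r(dr/r))}.$$

For a function $g$ on $\mathbb R^N$, write $g_\lambda=\lambda^{-N}g(\cdot/\lambda)$. Fix a real even $\Phi$ on $\mathbb R^d$ with $\hat\Phi\in C_c^\infty$ and $\hat\Phi=1$ near $0$, and put $\varphi=\Phi-\Phi_2$. Then $\hat\varphi\in C_c^\infty(\mathbb R^d\setminus\{0\})$, and for every $L>0$,
$$\mu=\Phi_L*\mu+\sum_{\lambda=L/2,\,L/4,\dots}\varphi_\lambda*\mu \tag{1}$$
as distributions. The Besov norm is
$$\|\mu\|_{B^\alpha_{q,\infty}}=\|\Phi*\mu\|_q+\sup_{j\ge1}2^{j\alpha}\|\varphi_{2^{-j}}*\mu\|_q .$$
The norm of $B^\alpha_{q,1}$ has a sum in place of the supremum. Implicit constants depend only on $d$, $\Phi$ and the exponents.

The main results of [RT] are the Besov embedding (Theorem 2.2) and the criterion for processes (Theorem 4.1), which has a higher-moment form (Theorem 5.1). We prove all three, as Theorems A, B and C.

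**Theorem A.** *Let $\alpha>0$ and $1\le p,q\le\infty$. If $\mu$ is supported in a ball of radius $R$, then*
$$\sup_{\lambda>0}\lambda^{-\alpha}\|\varphi_\lambda*\mu\|_q\lesssim\|\mu\|_{\mathrm{SBE}^{\alpha,p}_q},\qquad 
\|\mu\|_{B^\alpha_{q,\infty}}\lesssim(1+R^\alpha)\|\mu\|_{\mathrm{SBE}^{\alpha,p}_q}.$$

Now let $\omega:[a,b]\to\mathbb R^d$ be a process with continuous paths, and put $T=b-a$. Its occupation measure on an interval $J$ is $\mu_J=\int_J\delta_{\omega_s}\,ds$, and we write $\mu_{a,t}=\mu_{[a,t]}$. The $v$-variation in a normed space $E$ is
$$\|\mu_{a,\cdot}\|_{V^v(E)}=\sup_\pi\Big(\sum_{J\in\pi}\|\mu_J\|_E^v\Big)^{1/v},$$
where $\pi$ runs over finite partitions of $[a,b]$ into intervals.

**Theorem B.** *Let $\nu_{st}$ be the density of $\omega_t-\omega_s$. Suppose that, for every interval $J\subset[a,b]$,*
$$\iint_{J\times J}\|\nu_{st}\|_{C^\beta}\,ds\,dt\le C_\nu|J| .$$
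*Let $0<\alpha<\beta/2$, with $\alpha$ not an even integer, and put $\delta_*=\frac{\beta-2\alpha}{\beta+d}$. Then*
$$\mathbb E\,\|\mu_{a,\cdot}\|^2_{V^2(\mathrm{SBE}^{\alpha,2}_2)}\lesssim C_\nu^{1-\delta_*}T^{1+\delta_*}.$$
*Almost surely, $\mu_{a,\cdot}$ is Hölder continuous in $\mathrm{SBE}^{\alpha,2}_2$ of every order less than $\delta_*/2$.*

For an even integer $n\ge2$, let $\mathcal K=\{\kappa\in\{0,1,2\}^{n-1}:\sum_i\kappa_i=n\}$. For $\kappa\in\mathcal K$, let $D^\kappa$ be the Fourier multiplier on $(\mathbb R^d)^{n-1}$ with symbol $\prod_i(1+|\xi_i|^2)^{\kappa_i\beta/2}$.

**Theorem C.** *Let $1/n\le\eta\le1$, and let $\nu_{\mathbf s}$ be the joint density of $(\omega_{s_{i+1}}-\omega_{s_i})_{1\le i<n}$. Suppose that, for every $\kappa\in\mathcal K$ and every interval $J\subset[a,b]$,*
$$\int_{s_1<\dots<s_n,\ s_i\in J}\|D^\kappa\nu_{\mathbf s}\|_\infty\,d\mathbf s\le C_\nu|J|^{n\eta}.$$
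*Let $1\le p\le\infty$ and $0<\alpha<\beta$, with $\alpha$ not an even integer. Put $\delta_*=\frac{\beta-\alpha}{\beta+d-d/n}$ and $\theta=\eta+(1-\eta)\delta_*$. Then*
$$\mathbb E\,\|\mu_{a,\cdot}\|^n_{V^{1/\eta}(\mathrm{SBE}^{\alpha,p}_n)}\lesssim C_\nu^{1-\delta_*}T^{n\theta}.$$
*Almost surely, $\mu_{a,\cdot}$ is Hölder continuous in $\mathrm{SBE}^{\alpha,p}_n$ of every order less than $\theta-1/n$.*

Section 6 derives the statements of [RT] from these. It also shows that the factor $R^\alpha$ in Theorem A and the exponent $1-\delta_*$ in Theorem B cannot be improved.

### Previous work

The only proofs of these theorems that I know are those in [RT].

- For the embedding, [RT] inverts the adjoint of $\Delta_k$ by an infinite series with combinatorial coefficients. A Taylor polynomial is subtracted to control the singularity of this series, and the smoothness needed for that step is removed by mollification.
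- For processes, [RT] uses eight auxiliary statements (4.6–4.13). The result is first proved for joint densities of *positions*, on events where the path is bounded. Passing to *increments* takes a Gaussian shift with variance tending to infinity, a truncation, an independent smoothing process and a semicontinuity argument. The scheme is then repeated for higher moments.

Dai, Gogatishvili, Yang and Yuan [DGYY] characterize Besov and Triebel–Lizorkin spaces with integrability greater than $1$ by a different combination of ball averages. They use explicit multiplier bounds and maximal inequalities. Bui and Candy [BC] treat general nonsmooth kernels. The works [BN, SSV, HTV] on local times and occupation measures start from a different hypothesis, namely decay of the characteristic functions of increments. None of these results is used below.

### What is new

The proofs below need no inversion series, no calculus for $\Delta_k$, no joint densities of positions and no modification of the process. Theorem A comes from one division of Fourier transforms. In Theorems B and C we integrate over the centre of the ball *before* taking expectations, so that only increments appear. Theorem B then needs only Fubini's theorem, Taylor's formula and dyadic chaining.

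The conclusions also improve. The moment bounds reach the endpoint moment and lose the weight $(1+\sup|\omega|)^{-d}$ of [RT]. The exponent of $C_\nu$ is smaller, the Hölder exponents are larger, and Theorem C covers every $p$.

The tools are classical. Section 3 uses a single-scale form of Calderón's reproducing formula [C]; compare [DGYY, BC]. The fact that spatial $L^2$ norms of occupation measures depend only on increments underlies Berman's criterion for local times [B]. Lemma 1 is the usual dyadic variation argument (see [LQ] and [RT, Lemma 4.10]). Lemma 2, which is not needed for A or B, follows the scheme of [RT, Proposition 2.3]. Both lemmas are proved here.

## 2. The kernel

Let $\Pi(z)=\prod_{j=0}^k(1-2^jz)=\sum_ic_iz^i$. The recursion says that $\Delta_kF(r)=\sum_ic_iF(2^{-i}r)$. Set
$$K=\sum_ic_i\mathbf 1_{\{|x|\le2^{-i}\}}.$$
Then $r^{-d}\Delta_kF_\mu(r,y)=K_r*\mu(y)$, so
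$$\|\mu\|_{\mathrm{SBE}^{\alpha,p}_q}=\|G\mu\|_q,\qquad G\mu(y):=\|r^{-\alpha}K_r*\mu(y)\|_{L^p(dr/r)}. \tag{2}$$
The kernel $K$ is real, radial, bounded and supported in the unit ball. It is nonzero, since it equals $1$ on $\{1/2<|x|\le1\}$.

If $Q$ is a homogeneous polynomial of degree $j$, then
$$\int QK=\Pi(2^{-d-j})\int_{|x|\le1}Q .$$
The first factor vanishes if $j<\alpha$, and the second vanishes if $j$ is odd. Hence, if $\alpha$ is not an even integer,
$$\int QK=0\quad\text{for every polynomial $Q$ of degree less than }\ell:=\lfloor\alpha\rfloor+1. \tag{3}$$

By (2), the norm is countably subadditive: if $K_r*\mu(y)=\sum_iK_r*\mu_i(y)$ for all $r$ and $y$, then $\|\mu\|\le\sum_i\|\mu_i\|$.

## 3. Proof of Theorem A

The function $\hat K$ is real, radial, analytic and not identically zero. It therefore vanishes on no segment of a ray from the origin. So the smooth function
$$\sigma(\xi)=\int_1^2\hat K(r\xi)^2\,\frac{dr}r$$
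is positive for $\xi\ne0$. Define a Schwartz function $\psi$ by $\hat\psi=\hat\varphi/\sigma$. Comparing Fourier transforms gives
$$\varphi=\int_1^2(\psi*K_r)*K_r\,\frac{dr}r .$$
For $1\le r\le2$ we have $|\psi*K_r|\le h$, where $h=\|K\|_\infty\,|\psi|*\mathbf 1_{\{|x|\le2\}}\in L^1$. Dilate the identity by $\lambda$, convolve with $\mu$, and apply Hölder's inequality in $r$:
$$|\varphi_\lambda*\mu|\le h_\lambda*\int_\lambda^{2\lambda}|K_r*\mu|\,\frac{dr}r\le(2\lambda)^\alpha\,h_\lambda*G\mu .$$
Young's inequality gives $\|\varphi_\lambda*\mu\|_q\lesssim\lambda^\alpha\|G\mu\|_q$, which is the first estimate.

It remains to bound $\|\Phi*\mu\|_q$ when $\|G\mu\|_q<\infty$. By the first estimate, (1) converges in $L^q$, so $\mu\in L^q$. Take $L^q$ norms in (1) on a ball $B$ of radius $R$ supporting $\mu$:
$$\|\mu\|_q\le|B|^{1/q}\|\Phi_L\|_\infty\|\mu\|_1+CL^\alpha\|G\mu\|_q\le C(R/L)^d\|\mu\|_q+CL^\alpha\|G\mu\|_q .$$
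Choose $L$ so that $C(R/L)^d=1/2$. Then $\|\Phi*\mu\|_q\lesssim\|\mu\|_q\lesssim R^\alpha\|G\mu\|_q$. ∎

## 4. Proof of Theorem B

The following lemma reduces Theorems B and C to an estimate on one time interval.

**Lemma 1.** *Let $\|\cdot\|$ be an SBE norm, $1\le v\le n$ and $\theta>1/v$. Suppose that $\mathbb E\|\mu_J\|^n\le A^n|J|^{n\theta}$ for all intervals $J$. Then $\mathbb E\|\mu_{a,\cdot}\|_{V^v}^n\lesssim A^nT^{n\theta}$. Almost surely, $\mu_{a,\cdot}$ is $\gamma$-Hölder for all $0<\gamma<\theta-1/n$.*

*Proof.* Let $\mathcal D_j$ be the partition of $[a,b]$ into $2^j$ equal intervals, and put $S_j(w)=(\sum_{I\in\mathcal D_j}\|\mu_I\|^w)^{1/w}$. For $1\le w\le n$, the triangle inequality in $L^{n/w}(\mathbb P)$ gives
$$\|S_j(w)\|_{L^n(\mathbb P)}\le AT^\theta\,2^{-j(\theta-1/w)}. \tag{4}$$
Up to a null set, an interval $J$ is the disjoint union of its maximal dyadic subintervals, and at most two of these belong to each $\mathcal D_j$. Since $K_r*\mu_J(y)=\int_JK_r(y-\omega_s)\,ds$, countable subadditivity gives
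$$\|\mu_J\|\le2\sum_{j\ge0}\ \max_{I\in\mathcal D_j,\ I\subset J}\|\mu_I\|,$$
where an empty maximum is $0$. Each $I$ lies in at most one interval of a given partition, and $I\subset J$ implies $|I|\le|J|$. Using Minkowski's inequality in $\ell^v$ for the first bound, we get
$$\|\mu_{a,\cdot}\|_{V^v}\le2\sum_jS_j(v),\qquad\sup_J\frac{\|\mu_J\|}{|J|^\gamma}\le2\sum_j(2^{-j}T)^{-\gamma}S_j(n).$$
Both conclusions follow from (4). By the resulting continuity, the variation is a supremum over countably many partitions, so it is measurable. ∎

Take $n=v=2$ and $\theta=(1+\delta_*)/2$ in Lemma 1. It suffices to prove
$$\mathbb E\|\mu_J\|^2_{\mathrm{SBE}^{\alpha,2}_2}\lesssim C_\nu^{1-\delta_*}|J|^{1+\delta_*}. \tag{5}$$

Put $W=K*K$. Since $K$ is even, Fubini's theorem gives the pathwise identity
$$\|K_r*\mu_J\|_2^2=\iint_{J\times J}W_r(\omega_t-\omega_s)\,ds\,dt. \tag{6}$$
Define
$$\rho=\Big(\frac{|J|}{C_\nu}\Big)^{1/(\beta+d)},\qquad u(x)=\frac{\rho^d}{|J|^2}\iint_{J\times J}\nu_{st}(\rho x)\,ds\,dt .$$
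Then $u$ is a probability density. Take expectations in (6), insert the result in (2), and replace $r$ by $\rho r$:
$$\mathbb E\|\mu_J\|^2_{\mathrm{SBE}^{\alpha,2}_2}=|J|^2\rho^{-d-2\alpha}\int_0^\infty r^{-2\alpha}\Big(\int W_r\,u\Big)\frac{dr}r. \tag{7}$$
The prefactor equals $C_\nu^{1-\delta_*}|J|^{1+\delta_*}$, so we must bound the integral by a constant.

Let $P$ be the Taylor polynomial of $u$ at $0$ of order $\lceil\beta\rceil-1$. The hypothesis and the choice of $\rho$ give
$$|u(x)-P(x)|\lesssim\rho^{d+\beta}|J|^{-2}\,C_\nu|J|\,|x|^\beta=|x|^\beta .$$
Since $\|u\|_1=1$, it follows that $\int_{|x|\le1}|P|\lesssim1$. All norms on polynomials of bounded degree are equivalent, so the coefficients of $P$ are $O(1)$.

By (3), $\int QW=0$ whenever $\deg Q<2\ell$, because each monomial of $Q(x+x')$ has degree less than $\ell$ in $x$ or in $x'$. Also, $W$ is bounded and compactly supported. Therefore
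$$\Big|\int W_ru\Big|\lesssim r^{2\ell}+r^\beta\quad(r\le1),\qquad\Big|\int W_ru\Big|\le\|W\|_\infty\quad(r\ge1).$$
As $0<2\alpha<\min(2\ell,\beta)$, the integral in (7) is $O(1)$. This proves (5) and Theorem B. ∎

## 5. The converse embedding and Theorem C

For higher moments we replace $K$ by $\varphi$, using the converse of Theorem A.

**Lemma 2.** *Let $1\le p,q\le\infty$, and let $\alpha>0$ not be an even integer. For every finite measure $\mu$,*
$$\|\mu\|_{\mathrm{SBE}^{\alpha,p}_q}\lesssim\|\mu\|_{B^\alpha_{q,1}},\qquad\|\mu\|_{\mathrm{SBE}^{\alpha,p}_q}\lesssim\sum_{\lambda\in2^{\mathbb Z}}\lambda^{-\alpha}\|\varphi_\lambda*\mu\|_q .$$

*Proof.* Let $g$ be a Schwartz function. We always have $|K_r*g(y)|\lesssim_g r^{-d}$. For $r\le(1+|y|)/2$, Taylor's formula and (3) give $|K_r*g(y)|\lesssim_g r^\ell(1+|y|)^{-d-\ell}$. Hence $Gg(y)\lesssim_g(1+|y|)^{-d-\alpha}$, which is integrable. Minkowski's inequality and scaling give $G(g_\lambda*f)\le\lambda^{-\alpha}(Gg)_\lambda*|f|$. So
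$$\|g_\lambda*f\|_{\mathrm{SBE}^{\alpha,p}_q}\lesssim_g\lambda^{-\alpha}\|f\|_q .$$
Choose $g$ with $\hat g=1$ on the supports of $\hat\Phi$ and $\hat\varphi$, and apply this to each term of (1):
$$\|\mu\|_{\mathrm{SBE}^{\alpha,p}_q}\lesssim L^{-\alpha}\|\Phi_L*\mu\|_q+\sum_{\lambda=L/2,\,L/4,\dots}\lambda^{-\alpha}\|\varphi_\lambda*\mu\|_q .$$
Countable subadditivity applies here: if the right side is finite, (1) converges in $L^q$, and hence pointwise after convolution with $K_r$. Taking $L=1$ gives the first claim, and letting $L=2^i\to\infty$ gives the second. ∎

**Proof of Theorem C.** The main estimate is
$$\mathbb E\|\varphi_\lambda*\mu_J\|_n^n\lesssim C_\nu\,\lambda^{n\beta}|J|^{n\eta}\qquad(\lambda>0). \tag{8}$$

*Step 1: integrate over the centre.* This time define $W$ on $(\mathbb R^d)^{n-1}$ by
$$W(x_2-x_1,\dots,x_n-x_{n-1})=\int\prod_{j=1}^n\varphi(x_j-y)\,dy .$$
Since $n$ is even, Fubini's theorem gives, as in (6),
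$$\mathbb E\|\varphi_\lambda*\mu_J\|_n^n=n!\int_{s_1<\dots<s_n,\ s_i\in J}\Big(\int W_\lambda\,\nu_{\mathbf s}\Big)d\mathbf s. \tag{9}$$
With the convention $\xi_0=\xi_n=0$,
$$\hat W(\xi)=\int e^{-i\sum_{j=1}^{n-1}\xi_j\cdot(x_{j+1}-x_j)}\prod_{j=1}^n\varphi(x_j)\,dx=\prod_{j=1}^n\hat\varphi(\xi_{j-1}-\xi_j).$$
Thus $\hat W$ is smooth and compactly supported, and on its support no two consecutive $\xi_j$ both vanish.

*Step 2: distribute the derivatives.* Fix $\xi\in\operatorname{supp}\hat W$. From each of the $n$ pairs $\{j-1,j\}$ choose an index $i$ with $\xi_i\ne0$; necessarily $1\le i\le n-1$. Let $\kappa_i$ be the number of times that $i$ is chosen. Then $\kappa\in\mathcal K$. This shows that the open sets
$$U_\kappa=\{\xi:\ \xi_i\ne0\text{ whenever }\kappa_i>0\},\qquad\kappa\in\mathcal K,$$
cover $\operatorname{supp}\hat W$. A partition of unity gives $W=\sum_\kappa W^\kappa$ with $\widehat{W^\kappa}\in C_c^\infty(U_\kappa)$.

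For fixed $\kappa$ and $\lambda$, define $Z$ by
$$\hat Z(\xi)=\widehat{W^\kappa}(\xi)\prod_i(\lambda^2+|\xi_i|^2)^{-\kappa_i\beta/2}.$$
On the compact support of $\widehat{W^\kappa}$, each $\xi_i$ with $\kappa_i>0$ stays away from $0$. So every derivative of $\hat Z$ is bounded uniformly in $\lambda>0$, and hence $\|Z\|_1\lesssim1$. Since $\sum_i\kappa_i=n$, comparing Fourier transforms gives $(W^\kappa)_\lambda=\lambda^{n\beta}D^\kappa(Z_\lambda)$. Consequently
$$\Big|\int(W^\kappa)_\lambda\,\nu_{\mathbf s}\Big|=\lambda^{n\beta}\Big|\int Z_\lambda\,D^\kappa\nu_{\mathbf s}\Big|\lesssim\lambda^{n\beta}\|D^\kappa\nu_{\mathbf s}\|_\infty .$$
Summing over $\kappa$ and using (9) and the hypothesis proves (8).

*Step 3: sum over scales.* Put $d'=d-d/n$ and $M=C_\nu^{1/n}|J|^\eta$. Since $\mu_J$ has mass $|J|$, we also have $\|\varphi_\lambda*\mu_J\|_n\lesssim|J|\lambda^{-d'}$. By Lemma 2 and (8),
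$$\big(\mathbb E\|\mu_J\|^n_{\mathrm{SBE}^{\alpha,p}_n}\big)^{1/n}\lesssim\sum_{\lambda\in2^{\mathbb Z}}\lambda^{-\alpha}\min\big(M\lambda^\beta,\,|J|\lambda^{-d'}\big)\lesssim M^{1-\delta_*}|J|^{\delta_*}=C_\nu^{(1-\delta_*)/n}|J|^\theta .$$
Here the sum was split into two geometric series at $\lambda^{\beta+d'}=|J|/M$. If $\eta<1$, then $\theta>\eta$, and Lemma 1 with $v=1/\eta$ finishes the proof.

*The case $\eta=1$ is vacuous.* The inverse of $D^\kappa$ is convolution with a probability measure (a product of Bessel kernels and Dirac masses), so $\|\nu_{\mathbf s}\|_\infty\le\|D^\kappa\nu_{\mathbf s}\|_\infty$. Given $\varepsilon>0$, continuity provides an interval $J$ on which $\omega$ oscillates by at most $\varepsilon$ with probability at least $1/2$. Then $\|\nu_{\mathbf s}\|_\infty\gtrsim\varepsilon^{-d(n-1)}$ for $\mathbf s\in J^n$. The hypothesis with $\eta=1$ would force $C_\nu\gtrsim\varepsilon^{-d(n-1)}$ for every $\varepsilon$. ∎

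## 6. Comparison with the statements in [RT]

**The embeddings.** Theorem A contains [RT, Theorem 2.2], and Lemma 2 contains [RT, Proposition 2.3].

The proof of Theorem 2.2 in [RT] estimates the blocks $\varphi_\lambda*\mu$, for which our constant is independent of the support. For the full inhomogeneous norm, dependence on the support is not displayed there, but it is unavoidable. Take $0\ne f\in C_c^\infty$, $\mu=f(x/R)\,dx$, and $\alpha$ not an even integer. The SBE norm equals $cR^{d/q-\alpha}$, with $c<\infty$ by Lemma 2. On the other hand, $\|\mu\|_{B^\alpha_{q,\infty}}\gtrsim\|\mu\|_q=R^{d/q}\|f\|_q$. So the growth $R^\alpha$ in Theorem A is optimal.

**The moment bounds.** Let $X$ be the variation norm in Theorem B (with $n=2$) or in Theorem C (with $p=n$). Theorems 4.1 and 5.1 of [RT] assert, on a fixed interval $[a,b]$, that $X<\infty$ almost surely and
$$\mathbb E\big[X^q(1+\sup_s|\omega_s|)^{-d}\big]\le C\big(1+C_\nu^{(1-\delta)q/n}\big),\qquad1\le q<n. \tag{10}$$
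The proofs there work for $0<\delta<\delta_0$, where $\delta_0=\frac{\beta-2\alpha}{\beta+2d}$ and $\delta_0=\frac{\beta-\alpha}{\beta+d}$ respectively. In both cases $\delta_0<\delta_*$.

By Jensen's inequality, Theorems B and C give (10) for all $q\le n$ and all $\delta\le\delta_*$, without the weight. The restrictions $2\alpha\notin\mathbb N$ and $\alpha\notin\mathbb N$ in [RT] each imply ours. Our Hölder exponents likewise improve on [RT, Corollaries 4.2 and 5.2], which have $\delta_0$ in place of $\delta_*$.

**The range of $\delta$.** The statement of [RT, Theorem 4.1] says "for every $\delta\in(0,1)$". If $C$ may depend on $C_\nu$, this follows at once from Theorem B. If $C$ must be independent of the process, the exact range is $\delta\le\delta_*$.

To see this, let $\omega$ be fractional Brownian motion on $[0,1]$ with Hurst index $H<1/(d+\beta)$. It satisfies the hypothesis of Theorem B, since $\|\nu_{st}\|_{C^\beta}\lesssim|t-s|^{-H(d+\beta)}$. Replace $\omega$ by $\varepsilon\omega$, with $0<\varepsilon\le1$. The hypothesis then holds with constant $\varepsilon^{-d-\beta}C_\nu$. By (2), the positive variable $X$ is multiplied by $\varepsilon^{-\alpha-d/2}$, while the weight in (10) increases. Letting $\varepsilon\to0$ in (10) forces
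$$d+2\alpha\le(1-\delta)(d+\beta),$$
that is, $\delta\le\delta_*$. Thus Theorem B gives (10) in the whole range in which it is true.
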